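\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\qed{\hfill \rule{4pt}{7pt}\par\medskip}
\def\pf{\noindent {\it Proof.}\ }
\def\f{\mathcal{F}}
\def\Pw{\mathcal{P}_\omega}
\def\Pn{\mathcal{P}_\nu}
\DeclareMathOperator{\wid}{wd}

\begin{document}

\begin{center}
{\Large\bf Trivariate Andrews--Yee identities and a partition statistic\\[6pt]
for the mock theta functions $\omega(q)$ and $\nu(q)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Yang gave bijective proofs of two identities of Andrews and Yee for bivariate generalizations of the mock theta functions $\omega(q)$ and $\nu(q)$. They asked for analogous identities for the trivariate functions $\omega(y,z;q)$ and $\nu(y,z;q)$, and for a partition statistic recorded by $y$. Berndt, Dixit and Gupta obtained a partial answer. We answer both questions in full. First we prove a four-variable identity which contains trivariate forms of both Andrews--Yee identities. These have no correction terms and reduce to the originals term by term. Next we define a statistic, the width, and prove bijectively that it is recorded by $y$ in both cases, again within a single four-variable theorem. Finally we show that the two answers cannot be merged: no weighting of the factors in the Andrews--Yee sums produces the trivariate functions unless $y\in\{0,1,-1\}$.
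\end{abstract}

\section{Introduction}

This paper has two aims. One is to extend the identities of Andrews and Yee \cite{ay} to the trivariate mock theta functions studied by Li and Yang \cite{ly}. The other is to find the statistic on partitions that corresponds to the third variable. We begin by fixing notation.

For a partition $\lambda$ we write $|\lambda|$ for the sum of its parts and $\ell(\lambda)$ for their number. The \emph{odd Ferrers graph} $\f_\eta$ of a nonempty partition $\eta$ (see \cite{a07,ly}) is the diagram of $\eta$ with $0$ in the corner box, $1$ in the other boxes of the first row and first column, and $2$ elsewhere. Its size is the sum of the entries,
\[
|\f_\eta|=\eta_1-1+\sum_{i=2}^{\ell(\eta)}(2\eta_i-1).
\]
As usual, $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ for $0\le n\le\infty$. All identities are identities of formal power series.

Let $\Pw$ be the set of partitions whose smallest part $s\ge0$ occurs once and whose odd parts are at most $2s+1$. A part equal to $0$ is counted in the length. Let $\Pn\subset\Pw$ consist of those partitions which have distinct parts and no part $2s+1$. Andrews, Dixit and Yee \cite{ady} showed that $\Pw$ and $\Pn$ are enumerated by the third order mock theta functions $\omega(q)$ and $\nu(-q)$. Andrews and Yee refined this by the number of parts. After a shift of the index in the first sum, their result reads as follows.

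\begin{thm}[{\cite[Theorem 1]{ay}}]\label{thmAY}
We have
\begin{align}
\sum_{s=0}^\infty\frac{q^s}{(zq^{s+1};q)_{s+2}(zq^{2s+4};q^2)_\infty}
&=\sum_{n=0}^\infty\frac{z^nq^{2n^2+2n}}{(q;q^2)_{n+1}(zq;q^2)_{n+1}},\label{ay1}\\
\sum_{s=0}^\infty q^s(-zq^{s+1};q)_s(-zq^{2s+2};q^2)_\infty
&=\sum_{n=0}^\infty\frac{z^nq^{n^2+n}}{(q;q^2)_{n+1}}.\label{ay2}
\end{align}
\end{thm}

Li and Yang \cite{ly} proved \eqref{ay1} and \eqref{ay2} by two bijections onto odd Ferrers graphs. The right sides are the case $y=1$ of the functions
\begin{align}
\omega(y,z;q)&:=\sum_{n=0}^\infty\frac{y^nz^nq^{2n^2+2n}}{(yq;q^2)_{n+1}(zq;q^2)_{n+1}}
=\sum_{m=0}^\infty\frac{z^mq^m}{(yq;q^2)_{m+1}},\label{defomega}\\
\nu(y,z;q)&:=\sum_{m=0}^\infty\frac{y^mz^mq^{m^2+m}}{(yq;q^2)_{m+1}},\notag
\end{align}
which are equivalent to functions of Choi \cite{choi}. The second equality in \eqref{defomega} is \cite[Theorem 1.4]{ly}. In the last section of \cite{ly}, Li and Yang asked for an analogue of Theorem \ref{thmAY} for $\omega(y,z;q)$ and $\nu(y,z;q)$, and for the statistic on $\Pw$ and $\Pn$ that $y$ records.

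Wang and Ma \cite{wm} replaced $q^s$ by $y^s$ on the left sides of \eqref{ay1} and \eqref{ay2}. This leads to double series rather than to the functions above. The closest earlier work is that of Berndt, Dixit and Gupta \cite{bdg}, who describe their results as a partial solution of the problem. Their extension of \eqref{ay1} concerns a function different from $\omega(y,z;q)$, and has a correction term involving a partial theta function. Their extension of \eqref{ay2} involves the trivariate $\nu$ only at dependent arguments, together with a second series. They also point out that an identity for $\omega(y,z;q)$ itself would apply to the universal mock theta function $g_3$.

We treat both functions at once by setting
\begin{equation}\label{defOmega}
\Omega(y,z,w;q):=\sum_{m=0}^\infty
\frac{(zq+ywq^2)(zq+ywq^4)\cdots(zq+ywq^{2m})}{(yq;q^2)_{m+1}}.
\end{equation}
Up to normalization, this is Fine's function \cite{fine} in base $q^2$ with all three of its parameters free. Clearly
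\begin{equation}\label{special}
\Omega(y,z,0;q)=\omega(y,z;q),\qquad \Omega(y,0,z;q)=\nu(y,z;q).
\end{equation}
Our first result answers the first question.

\begin{thm}\label{thmA}
We have
\begin{equation}\label{master}
\sum_{s=0}^\infty q^s\,
\frac{(q^{s+1};q)_\infty(yzq^{2s+3};q^2)_\infty}{(yq^{s+1};q)_\infty(zq^{s+1};q)_\infty}\,
(-ywq^{s+1};q)_s(-ywq^{2s+2};q^2)_\infty=\Omega(y,z,w;q).
\end{equation}
In particular,
\begin{align}
\sum_{s=0}^\infty q^s\,
\frac{(q^{s+1};q)_\infty(yzq^{2s+3};q^2)_\infty}{(yq^{s+1};q)_\infty(zq^{s+1};q)_\infty}
&=\omega(y,z;q),\label{tri1}\\
\sum_{s=0}^\infty q^s\,\frac{(q^{s+1};q)_\infty}{(yq^{s+1};q)_\infty}\,
(-yzq^{s+1};q)_s(-yzq^{2s+2};q^2)_\infty&=\nu(y,z;q).\label{tri2}
\end{align}
\end{thm}

At $y=1$, the summands of \eqref{tri1} and \eqref{tri2} are exactly those of \eqref{ay1} and \eqref{ay2}. Moreover, each summand of \eqref{tri1} is symmetric in $y$ and $z$, as $\omega(y,z;q)$ is.

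For general $y$ these summands have coefficients of both signs, so they do not define a statistic. For the second question we make the following definition. Let $\lambda\in\Pw$ have smallest part $s$ and $m=m(\lambda):=\ell(\lambda)-1$ other parts. Put $e_0=s$, and let $M_0$ be the multiset of the other parts. For $k=1,\dots,m$, carry out this step:
\begin{quote}
adjoin $2e_{k-1}+1$ to $M_{k-1}$, remove the two smallest elements $\alpha_k\le\beta_k$, call the remaining multiset $M_k$, and put $e_k=e_{k-1}+\beta_k-\alpha_k$.
\end{quote}
The \emph{width} of $\lambda$ is
\begin{equation}\label{defwd}
\wid(\lambda):=e_m=s-\alpha_1+\beta_1-\cdots-\alpha_m+\beta_m .
\end{equation}
We shall see that $s\le\alpha_1\le\beta_1\le\cdots\le\alpha_m\le\beta_m$. Thus the width is the alternating sum of the partition obtained from $\lambda$ by inserting the $m$ odd parts $2e_0+1,\dots,2e_{m-1}+1$.

Let $d(\lambda)$ be the number of different parts of $\lambda$ other than $s$ and $2s+1$. Note that $\lambda\in\Pn$ if and only if $d(\lambda)=m(\lambda)$.

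\begin{thm}\label{thmB}
There is an explicit bijection $\lambda\mapsto\f_\eta$ from $\Pw$ onto the set of odd Ferrers graphs such that $|\f_\eta|=|\lambda|$, $\ell(\eta)=\ell(\lambda)$, $\eta_1=\wid(\lambda)+1$, and $\eta$ has exactly $d(\lambda)+1$ different parts. Consequently,
\begin{equation}\label{stat}
\sum_{\lambda\in\Pw}y^{\wid(\lambda)}z^{m(\lambda)-d(\lambda)}(z+w)^{d(\lambda)}q^{|\lambda|}=\Omega(y,z,w;q).
\end{equation}
In particular,
\begin{equation}\label{stat2}
\sum_{\lambda\in\Pw}y^{\wid(\lambda)}z^{m(\lambda)}q^{|\lambda|}=\omega(y,z;q),\qquad
\sum_{\lambda\in\Pn}y^{\wid(\lambda)}z^{m(\lambda)}q^{|\lambda|}=\nu(y,z;q).
\end{equation}
\end{thm}

The map underlying Theorem \ref{thmB} is the first bijection of Li and Yang, written in new coordinates (see Remark \ref{remLY}). What is new is the formula for its rows and columns, the preservation of $d(\lambda)$, and the resulting fact that one map and one statistic serve for both $\omega$ and $\nu$.

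Ideally, Theorems \ref{thmA} and \ref{thmB} would be a single statement, in which $y$ enters only by weighting the factors of the sums in Theorem \ref{thmAY}. Our last theorem shows that this is impossible, even with arbitrary complex weights. Put
\[
A_s=\{p>s:\ p\text{ is even or }p\le 2s+1\}.
\]

\begin{thm}\label{thmC}
Fix $y\in\mathbb C$. There exist complex numbers $c_s$ and $c_{s,p}$ such that
\begin{equation}\label{no1}
\sum_{s=0}^\infty c_sq^s\prod_{p\in A_s}\frac1{1-c_{s,p}zq^p}=\omega(y,z;q)
\end{equation}
if and only if $y\in\{0,1,-1\}$. The same is true of the equation
\begin{equation}\label{no2}
\sum_{s=0}^\infty c_sq^s\prod_{p\in A_s\setminus\{2s+1\}}(1+c_{s,p}zq^p)=\nu(y,z;q).
\end{equation}
\end{thm}

In particular, no statistic of the form $f(s)+\sum_p g(s,p)$, with $p$ running over the parts other than the smallest, can replace the width in either identity of \eqref{stat2}.

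In Section \ref{secA} we prove Theorem \ref{thmA} by telescoping, and then explain \eqref{tri1} by means of two-colored partitions. Section \ref{secB} contains the bijective proof of Theorem \ref{thmB} and an application to the universal mock theta functions. Theorem \ref{thmC} is proved in Section \ref{secC}, and Section \ref{secR} lists two remaining questions.

\section{Trivariate generalizations of the Andrews--Yee identities}\label{secA}

\subsection{The four-variable identity}

Let $a,b,c$ be indeterminates, and define
\[
R(u)=\frac{(cu;q)_\infty(abqu^2;q^2)_\infty}{(au;q)_\infty(bu;q)_\infty(cu^2;q^2)_\infty},
\qquad
F(a,b,c)=\sum_{s=0}^\infty q^s(q^{s+1};q)_\infty R(q^s).
\]
We regard $F$ as an element of $\mathbb Z[[a,b,c,q]]$. It satisfies a first order recurrence.

\begin{lem}\label{lemrec}
We have
\begin{equation}\label{rec}
(1-a)F(a,b,c)=1+(b-cq)F(aq^2,b,cq^2).
\end{equation}
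\end{lem}

\pf
Let $R^*(u)$ be obtained from $R(u)$ by replacing $a$ and $c$ by $aq^2$ and $cq^2$. Put
\[
H(u)=\frac{1-acu^2}{1-cu}\,R(u),\qquad
K=\frac{(cq^2u;q)_\infty(abq^3u^2;q^2)_\infty}{(au;q)_\infty(bu;q)_\infty(cu^2;q^2)_\infty},
\]
and let $X=(1-cqu)(1-abqu^2)$ and $Y=(1-au)(1-cu^2)$. Comparing factors gives
\begin{align*}
R(u)&=KX(1-cu), & H(u)&=KX(1-acu^2),\\
R^*(u)&=KY(1-aqu), & H(qu)&=KY(1-bu)(1-acq^2u^2).
\end{align*}
Direct expansion shows that
\begin{align*}
(1-u)(1-acu^2)+u(1-a)(1-cu)&=Y,\\
(1-bu)(1-acq^2u^2)+u(b-cq)(1-aqu)&=X.
\end{align*}
Hence $(1-u)H(u)+u(1-a)R(u)$ and $H(qu)+u(b-cq)R^*(u)$ are both equal to $KXY$. Therefore
\[
u\bigl((1-a)R(u)-(b-cq)R^*(u)\bigr)=H(qu)-(1-u)H(u).
\]
Set $u=q^s$ and multiply by $(q^{s+1};q)_\infty$. The right side becomes $h_{s+1}-h_s$, where $h_s=(q^s;q)_\infty H(q^s)$. Since $h_0=0$ and $h_s\to1$ as $s\to\infty$, summing over $s\ge0$ gives \eqref{rec}.
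\qed

\noindent{\it Proof of Theorem \ref{thmA}.}
Applying \eqref{rec} $N$ times, we obtain
\[
F(a,b,c)=\sum_{m=0}^{N-1}\frac{\prod_{j=1}^{m}(b-cq^{2j-1})}{(a;q^2)_{m+1}}
+\frac{\prod_{j=1}^{N}(b-cq^{2j-1})}{(a;q^2)_N}\,F(aq^{2N},b,cq^{2N}).
\]
Every monomial in the last term has degree at least $N$ in $b$ and $c$ together, so this term tends to $0$. Now take $a=yq$, $b=zq$ and $c=-ywq$. The resulting sum over $m$ is $\Omega(y,z,w;q)$. Moreover, $F$ becomes the left side of \eqref{master}, because
\[
\frac{(-ywq^{s+1};q)_\infty}{(-ywq^{2s+1};q^2)_\infty}=(-ywq^{s+1};q)_s(-ywq^{2s+2};q^2)_\infty .
\]
This proves \eqref{master}. Identities \eqref{tri1} and \eqref{tri2} follow from \eqref{special}.
\qed

\begin{remark}\rm
Apart from an infinite product, $F$ is a limiting case of the ${}_5\phi_4$ series in a quadratic transformation of Verma and Jain \cite{vj} (see also \cite{bw}). So \eqref{master} lies within reach of the classical theory, although we have not found it stated, nor its connection with Theorem \ref{thmAY} noticed. Series resembling the case $yz=1$ of \eqref{tri1} occur among the spt-crank functions of Garvan and Jennings-Shaffer \cite{gj}.
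\end{remark}

\subsection{Two-colored partitions and $\omega(y,z;q)$}

Identity \eqref{tri1} has a simple combinatorial explanation.

\medskip
\noindent{\it Second proof of \eqref{tri1}.}
Write
\[
C_s:=\frac{(yzq^{2s+3};q^2)_\infty}{(yq^{s+1};q)_\infty(zq^{s+1};q)_\infty}
=\frac1{1-yq^{s+1}}\prod_{i>s}\frac{1-yq^{i+1}\cdot zq^{i}}{(1-yq^{i+1})(1-zq^i)} .
\]
Let $y$ mark red parts and $z$ mark blue parts. Then $C_s$ generates the partitions into red and blue parts greater than $s$ in which a red $i+1$ and a blue $i$ never occur together.

List the parts in nonincreasing order, with blue before red among equal parts. The condition says exactly that whenever the $j$th part is red and the next is blue, the two differ by at least $2$. For each such $j$, subtract $2$ from the first $j$ parts. This gives a bijection onto pairs consisting of an ordinary partition into parts greater than $s$ and an arbitrary word in the two colors of the same length. The size drops by twice the major index of the word. By MacMahon's theorem on the major index \cite[Section 3.4]{abook},
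\begin{equation}\label{RS}
C_s=\sum_{r,m\ge0}y^rz^m\,\frac{(q^2;q^2)_{r+m}}{(q^2;q^2)_r(q^2;q^2)_m}\cdot\frac{q^{(s+1)(r+m)}}{(q;q)_{r+m}} .
\end{equation}
Euler's identity $\sum_{s\ge0}x^s/(q;q)_s=1/(x;q)_\infty$ at $x=q^{n+1}$ gives
\[
\sum_{s=0}^\infty q^{s(n+1)}(q^{s+1};q)_\infty=(q;q)_n .
\]
Using this with $n=r+m$, and then the $q$-binomial theorem, we find that
\[
\sum_{s=0}^\infty q^s(q^{s+1};q)_\infty C_s
=\sum_{r,m\ge0}(yq)^r(zq)^m\frac{(q^2;q^2)_{r+m}}{(q^2;q^2)_r(q^2;q^2)_m}
=\sum_{m=0}^\infty\frac{z^mq^m}{(yq;q^2)_{m+1}} .
\]
By \eqref{defomega}, this is $\omega(y,z;q)$.
\qed

The expansion \eqref{RS} itself is a generating function form of a known change of base formula for the continuous $q$-Hermite polynomials, which goes back to Rogers; see \cite{is}.

\section{Bijective proof of Theorem \ref{thmB}}\label{secB}

\subsection{One step of the algorithm}

For a finite multiset $M$ of integers, let $|M|$ be the sum of its elements and $\delta(M)$ the number of different elements. Unions and differences of multisets respect multiplicities.

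For integers $t,r\ge0$, let $\mathcal S(t,r)$ be the set of pairs $(e,M)$, where $e\ge t$ is an integer and $M$ is a multiset of $r$ integers, such that
\begin{center}
every element of $M$ is at least $e+t+1$, and every odd element of $M$ is at most $2e+1$.
\end{center}
Separating the smallest part from the others identifies $\{\lambda\in\Pw:m(\lambda)=m\}$ with $\mathcal S(0,m)$.

Let $r\ge1$ and $(e,M)\in\mathcal S(t,r)$. Put $U=M\cup\{2e+1\}$, let $\alpha\le\beta$ be the two smallest elements of $U$, and define
\begin{equation}\label{step}
t'=\alpha-e-1,\qquad e'=e+\beta-\alpha,\qquad M'=U\setminus\{\alpha,\beta\}.
\end{equation}
Thus $\alpha=e+t'+1$ and $\beta=e'+t'+1$, and $2e+1$ is the largest odd element of $U$.

\begin{lem}\label{lemstep}
The map $(e,M)\mapsto(t',e',M')$ is a bijection from $\mathcal S(t,r)$ onto the set of triples $(t',e',M')$ with $t'\ge t$ and $(e',M')\in\mathcal S(t',r-1)$.
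\end{lem}

\pf
Since $e\ge t$, every element of $U$ is at least $e+t+1$, so $t'\ge t$. Since $\alpha\le2e+1$, we have $t'\le e\le e'$. The elements of $M'$ are at least $\beta=e'+t'+1$, and the odd ones are at most $2e+1\le2e'+1$. Hence $(e',M')\in\mathcal S(t',r-1)$.

Conversely, let $t'\ge t$ and $(e',M')\in\mathcal S(t',r-1)$. Put $\beta=e'+t'+1$ and $V=M'\cup\{\beta\}$. Then $\beta=\min V$ and $2t'+1\le\beta\le2e'+1$. So all odd elements of $V$ lie between $2t'+1$ and $2e'+1$.

Any preimage $(e,M)$ has $U=V\cup\{e+t'+1\}$, so it is determined by $e$. By the first paragraph, it satisfies
\begin{equation}\label{cond}
t'\le e\le e',\quad\text{and $2e+1$ is the largest odd element of }V\cup\{e+t'+1\}.
\end{equation}
On the other hand, suppose that $e$ satisfies \eqref{cond}, and delete one copy of $2e+1$ from $V\cup\{e+t'+1\}$ to obtain $M$. Then $(e,M)\in\mathcal S(t,r)$, because $e\ge t'\ge t$ and all elements of $M$ are at least $e+t'+1$. The two smallest elements of $M\cup\{2e+1\}$ are $e+t'+1\le\beta$, so $(e,M)$ is a preimage. It remains to show that \eqref{cond} has exactly one solution.

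\smallskip\noindent Case 1: $V$ has an odd element. Let $2f+1$ be the largest, so that $t'\le f\le e'$. For every $e\le e'$ we have $e+t'+1\le\beta\le2f+1$, and so the largest odd element of $V\cup\{e+t'+1\}$ is $2f+1$. Thus $e=f$ is the only solution.

\smallskip\noindent Case 2: $V$ has no odd element. Then \eqref{cond} forces $e+t'+1=2e+1$, and $e=t'$ is the only solution.
\qed

The next lemma follows the size and the number of different elements through one step.

\begin{lem}\label{lemstat}
With the notation of \eqref{step}, put $U'=M'\cup\{2e'+1\}$. Then
\begin{enumerate}
\item[{\rm(i)}] $e+|M|=e'+|M'|+(2t'+1)$;
\item[{\rm(ii)}] $\beta\le\min U'$, and $\delta(U)-\delta(U')$ is $1$ if $\beta<\min U'$ and $0$ otherwise.
\end{enumerate}
\end{lem}

\pf
Since $|M'|=|M|+2e+1-\alpha-\beta$, we have $e'+|M'|=e+|M|+2e+1-2\alpha$. This gives (i), as $\alpha=e+t'+1$.

For (ii), let $V=M'\cup\{\beta\}$. We saw above that $\beta=\min V\le2e'+1$, so $\beta\le\min U'$. It therefore suffices to show that $U=V\cup\{\alpha\}$ and $U'\cup\{\beta\}=V\cup\{2e'+1\}$ have equally many different elements.

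If $\alpha=\beta$, then $U$ and $V$ take the same values, and $2e'+1=2e+1$ is one of them. Both numbers are then $\delta(V)$. If $\alpha<\beta$, then $\alpha\notin V$. Also $2e'+1\notin V$, since it exceeds the largest odd element $2e+1$ of $U$. Both numbers are then $\delta(V)+1$.
\qed

\subsection{The bijection and its consequences}

\noindent{\it Proof of Theorem \ref{thmB}.}
Let $\lambda\in\Pw$ and $m=m(\lambda)$. The steps that define $\wid(\lambda)$ are $m$ successive applications of \eqref{step}, starting from $(e_0,M_0)\in\mathcal S(0,m)$. They produce the integers
\[
t_k=\alpha_k-e_{k-1}-1=\beta_k-e_k-1\qquad(1\le k\le m).
\]
We have $\mathcal S(t,0)=\{(e,\emptyset):e\ge t\}$. Hence, by Lemma \ref{lemstep}, the map $\lambda\mapsto(t_1,\dots,t_m,e_m)$ is a bijection from $\{\lambda\in\Pw:m(\lambda)=m\}$ onto the integer sequences with $0\le t_1\le\cdots\le t_m\le e_m$. It follows that
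\[
\Phi(\lambda):=\f_\eta,\qquad \eta=(e_m+1,\ t_m+1,\ \dots,\ t_1+1),
\]
is a bijection from $\Pw$ onto the odd Ferrers graphs, with $\ell(\eta)=\ell(\lambda)$ and $\eta_1=\wid(\lambda)+1$. By Lemma \ref{lemstat}(i),
\[
|\lambda|=e_m+\sum_{k=1}^m(2t_k+1)=|\f_\eta|.
\]

Next put $t_{m+1}=e_m$ and $U_k=M_k\cup\{2e_k+1\}$. For $1\le k\le m$ we have $\beta_k=e_k+t_k+1$ and $\min U_k=e_k+t_{k+1}+1$. For $k<m$ this minimum is $\alpha_{k+1}$, which confirms the inequalities stated after \eqref{defwd}. By Lemma \ref{lemstat}(ii), $\delta(U_{k-1})-\delta(U_k)$ is $1$ if $t_k<t_{k+1}$ and $0$ otherwise. Since $\delta(U_0)=d(\lambda)+1$ and $\delta(U_m)=1$, we obtain
\[
d(\lambda)=\#\{1\le k\le m:\ t_k<t_{k+1}\}.
\]
Thus $\eta$ has exactly $d(\lambda)+1$ different parts.

To deduce \eqref{stat}, we count the odd Ferrers graphs with $m+1$ rows by columns. The first column contributes $q^m$. Each further column has some height $h\le m+1$ and contributes $yq^{2h-1}$. The number of different parts of $\eta$, less one, is the number of $h\le m$ that occur as the height of a column. Therefore
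\[
\sum_{\lambda\in\Pw}y^{\wid(\lambda)}z^{m(\lambda)}v^{d(\lambda)}q^{|\lambda|}
=\sum_{m=0}^\infty\frac{z^mq^m}{1-yq^{2m+1}}\prod_{h=1}^m\frac{1+(v-1)yq^{2h-1}}{1-yq^{2h-1}} .
\]
Taking $v=1+w/z$ gives \eqref{stat}. When $z=0$, only the partitions with $d(\lambda)=m(\lambda)$ contribute to \eqref{stat}, and these form $\Pn$. So \eqref{stat2} follows from \eqref{special}.
\qed

\begin{example}\rm
Table \ref{tabex} shows the steps for $\lambda=(10,8,5,4,3)$, starting from $e_0=3$. We find that
\[
\wid(\lambda)=3-4+5-7+8-9+10-11+13=8
\]
and $\Phi(\lambda)=\f_{(9,5,4,3,1)}$. Here $d(\lambda)=4$, and the shape has five different parts.
\begin{table}[ht]
\centering
\begin{tabular}{clccc}
\toprule
$k$ & $U_{k-1}$ & $(\alpha_k,\beta_k)$ & $e_k$ & $t_k$\\
\midrule
1 & $\{4,5,7,8,10\}$ & $(4,5)$ & 4 & 0\\
2 & $\{7,8,9,10\}$ & $(7,8)$ & 5 & 2\\
3 & $\{9,10,11\}$ & $(9,10)$ & 6 & 3\\
4 & $\{11,13\}$ & $(11,13)$ & 8 & 4\\
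\bottomrule
\end{tabular}
\caption{the width of $(10,8,5,4,3)$}\label{tabex}
\end{table}
\end{example}

\begin{remark}\label{remLY}\rm
To compare $\Phi$ with \cite[Section 3]{ly}, attach to $(e,M)\in\mathcal S(t,r)$ the partition with smallest part $e-t$ and other parts $p-2t$ for $p\in M$. While $t<t'$, the operator $\psi^-$ of Li and Yang leaves $(e,M)$ unchanged and increases $t$ by one. At $t=t'$ it performs \eqref{step}. On $\Pn$ their operator $\rho^-$ acts in the same way, except that it also increases $t$ by one after performing \eqref{step}. So $\Phi$ is their first bijection, and their second bijection is its restriction to $\Pn$.
\end{remark}

At $y=1$, the partitions with smallest part $s$ contribute to \eqref{stat} exactly the $s$th summand of \eqref{master}. Thus $\Phi$ gives a bijective proof of the following common generalization of \eqref{ay1} and \eqref{ay2}.

\begin{cor}
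We have
\[
\sum_{s=0}^\infty q^s\,\frac{(-wq^{s+1};q)_s(-wq^{2s+2};q^2)_\infty}{(zq^{s+1};q)_{s+2}(zq^{2s+4};q^2)_\infty}
=\sum_{m=0}^\infty\frac{(zq+wq^2)(zq+wq^4)\cdots(zq+wq^{2m})}{(q;q^2)_{m+1}} .
\]
\end{cor}

We can now also give the application anticipated in \cite{bdg}. The universal mock theta functions are
\[
g_3(x;q)=\sum_{n=0}^\infty\frac{q^{n(n+1)}}{(x;q)_{n+1}(q/x;q)_{n+1}},\qquad
g_2(x;q)=\sum_{n=0}^\infty\frac{(-q;q)_nq^{n(n+1)/2}}{(x;q)_{n+1}(q/x;q)_{n+1}} .
\]

\begin{cor}\label{coruniv}
We have
\begin{align*}
g_3(\zeta q;q^2)&=\sum_{\lambda\in\Pw}\zeta^{\wid(\lambda)-m(\lambda)}q^{|\lambda|}
=\sum_{s=0}^\infty\frac{q^s(q^{s+1};q)_\infty(q^{2s+3};q^2)_\infty}{(\zeta q^{s+1};q)_\infty(q^{s+1}/\zeta;q)_\infty},\\
g_2(\zeta q;q^2)&=\sum_{\lambda\in\Pw}2^{d(\lambda)}\zeta^{\wid(\lambda)-m(\lambda)}q^{|\lambda|}
=\sum_{s=0}^\infty\frac{q^s(q^{2s+2};q)_\infty}{(\zeta q^{s+1};q)_\infty(q^{s+1}/\zeta;q)_\infty(-q^{2s+1};q^2)_\infty}.
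\end{align*}
\end{cor}

\pf
Jackson's transformation \cite[(III.4)]{gr}, with its first numerator parameter equal to the base, states that
\[
\sum_{m=0}^\infty\frac{(B;q)_m}{(C;q)_m}T^m
=\sum_{n=0}^\infty\frac{(C/B;q)_n(-BT)^nq^{n(n-1)/2}}{(C;q)_n(T;q)_{n+1}} .
\]
Replace $q$ by $q^2$, and then take $B=-ywq/z$, $C=yq^3$ and $T=zq$. After division by $1-yq$ this becomes
\[
\Omega(y,z,w;q)=\sum_{n=0}^\infty
\frac{y^nq^{n^2+n}\prod_{j=1}^n(w+zq^{2j})}{(yq;q^2)_{n+1}(zq;q^2)_{n+1}} .
\]
Hence $\Omega(\zeta,\zeta^{-1},0;q)=g_3(\zeta q;q^2)$ and $\Omega(\zeta,\zeta^{-1},\zeta^{-1};q)=g_2(\zeta q;q^2)$. Now apply \eqref{stat} and \eqref{master}.
\qed

Banerjee and Bringmann \cite{bb} recently gave other series and partition interpretations for $g_2$ and $g_3$. Their series come from different transformations, and their partitions are enumerated by these functions multiplied by infinite products.

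\section{Proof of Theorem \ref{thmC}}\label{secC}

For $y=1$ we take all weights equal to $1$ and use Theorem \ref{thmAY}. The case $y=-1$ follows, because $\omega(-1,z;q)=\omega(1,-z;-q)$ and $\nu(-1,z;q)=\nu(1,-z;-q)$. For $y=0$ we have $\omega(0,z;q)=1/(1-zq)$ and $\nu(0,z;q)=1$, so we take $c_0=c_{0,1}=1$ and all other weights $0$.

Now let $y\ne0$, and suppose that \eqref{no1} or \eqref{no2} holds. Setting $z=0$ gives $c_s=y^s$ in either case. We must show that $y^2=1$.

In \eqref{no2}, the coefficients of $zq^2$, $zq^4$ and $z^2q^6$ on the left come only from the partitions $(2,0)$, $(4,0)$ and $(4,2,0)$, respectively. They give $c_{0,2}=y$, $c_{0,4}=y^3$ and $c_{0,2}c_{0,4}=y^2$. Hence $y^2=1$.

For \eqref{no1}, put $x=y^{-2}$ and $[s,p]=c_{s,p}/y^{p-1}$. Give each $\lambda\in\Pw$ with smallest part $s$ the weight $\prod_p[s,p]$, where $p$ runs over the other parts with multiplicity. Compare the coefficients of $z^mq^N$ using \eqref{defomega}, and divide by $y^{N-m}$. We find that the total weight of the partitions $\lambda\in\Pw$ with $m(\lambda)=m$ and $|\lambda|=N$ equals
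\[
W(m,N):=\text{the coefficient of $q^{N-m}$ in }\prod_{j=0}^m\frac1{1-x^jq^{2j+1}} .
\]
Table \ref{tabno} lists all such partitions for eleven pairs $(m,N)$. Each line determines one new weight from the lines above it.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
$(m,N)$ & partitions & $W(m,N)$ & conclusion\\
\midrule
$(1,1)$ & $(1,0)$ & $1$ & $[0,1]=1$\\
$(1,2)$ & $(2,0)$ & $1$ & $[0,2]=1$\\
$(1,3)$ & $(2,1)$ & $1$ & $[1,2]=1$\\
$(2,5)$ & $(4,1,0),\ (2,2,1)$ & $1+x$ & $[0,4]=x$\\
$(1,4)$ & $(4,0),\ (3,1)$ & $1+x$ & $[1,3]=1$\\
$(3,8)$ & $(6,1,1,0),\ (4,2,2,0),\ (3,2,2,1)$ & $1+x+x^2$ & $[0,6]=x^2$\\
$(2,7)$ & $(6,1,0),\ (4,2,1),\ (3,3,1)$ & $1+x+x^2$ & $[1,4]=x$\\
$(1,5)$ & $(4,1),\ (3,2)$ & $1+x$ & $[2,3]=1$\\
$(1,6)$ & $(6,0),\ (4,2)$ & $1+x$ & $[2,4]=1+x-x^2$\\
$(3,10)$ & $(8,1,1,0),\ (6,2,2,0),\ (4,4,2,0),$ & $1+x+2x^2+x^3$ & $[0,8]=x^3$\\
 & $(4,3,2,1),\ (3,3,3,1)$ & & \\
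$(2,9)$ & $(8,1,0),\ (6,2,1),\ (4,4,1),\ (4,3,2)$ & $1+x+2x^2$ & $[1,6]=2x^2-x^3$\\
\bottomrule
\end{tabular}
\caption{the weights forced by \eqref{no1}}\label{tabno}
\end{table}

Finally take $(m,N)=(3,11)$. The partitions are
\[
(8,2,1,0),\quad(6,4,1,0),\quad(6,2,2,1),\quad(4,4,2,1),\quad(4,3,3,1),\quad(3,3,3,2).
\]
Their weights are $x^3$, $x^3$, $2x^2-x^3$, $x^2$, $x$ and $1$, with sum $1+x+3x^2+x^3$. On the other hand, $W(3,11)=1+x+2x^2+2x^3$. Hence $x^2=x^3$. As $x\ne0$, we get $x=1$, that is, $y^2=1$.
\qed

\section{Further remarks}\label{secR}

Theorems \ref{thmA} and \ref{thmB} answer the two questions of Li and Yang, and Theorem \ref{thmC} shows why the answers take different forms. Two refinements remain open.

First, the width is computed by a recursion. Theorem \ref{thmC} rules out statistics that are additive over the parts, but we do not know whether some other statistic satisfying \eqref{stat2} has a nonrecursive formula.

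Second, we have explained \eqref{master} combinatorially when $y=1$ and when $w=0$, but for general $y$ and $w$ our only proof is the telescoping argument. A sign-reversing involution on the left side of \eqref{master}, with fixed points enumerated by the left side of \eqref{stat}, would connect the two main theorems directly.

\begin{thebibliography}{99}\small

\bibitem{abook} G.E. Andrews, \emph{The Theory of Partitions}, Cambridge University Press, 1998.

\bibitem{a07} G.E. Andrews, Partitions, Durfee symbols, and the Atkin--Garvan moments of ranks, \emph{Invent. Math.} 169 (2007), 37--73.

\bibitem{ady} G.E. Andrews, A. Dixit and A.J. Yee, Partitions associated with the Ramanujan/Watson mock theta functions $\omega(q)$, $\nu(q)$ and $\phi(q)$, \emph{Res. Number Theory} 1 (2015); arXiv:1502.06860.

\bibitem{ay} G.E. Andrews and A.J. Yee, Some identities associated with mock theta functions $\omega(q)$ and $\nu(q)$, \emph{Ramanujan J.} 48 (2019); arXiv:1709.03213.

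\bibitem{bb} K. Banerjee and K. Bringmann, Partition statistics and universal mixed mock modular forms, arXiv:2611.00728.

\bibitem{bw} A. Berkovich and S.O. Warnaar, Positivity preserving transformations for $q$-binomial coefficients, \emph{Trans. Amer. Math. Soc.} 357 (2005); arXiv:math/0302320.

\bibitem{bdg} B.C. Berndt, A. Dixit and R. Gupta, Generalizations of the Andrews--Yee identities associated with the mock theta functions $\omega(q)$ and $\nu(q)$, \emph{J. Algebraic Combin.} 55 (2022); arXiv:2101.11779.

\bibitem{choi} Y.-S. Choi, The basic bilateral hypergeometric series and the mock theta functions, \emph{Ramanujan J.} 24 (2011), 345--386.

\bibitem{fine} N.J. Fine, \emph{Basic Hypergeometric Series and Applications}, American Mathematical Society, 1988.

\bibitem{gj} F. Garvan and C. Jennings-Shaffer, Exotic Bailey--Slater spt-functions II: Hecke--Rogers-type double sums and Bailey pairs from groups A, C, E, \emph{Adv. Math.} 299 (2016); arXiv:1501.06843.

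\bibitem{gr} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, 2004.

\bibitem{is} M.E.H. Ismail and D. Stanton, Tribasic integrals and identities of Rogers--Ramanujan type, \emph{Trans. Amer. Math. Soc.} 355 (2003), 4061--4091.

\bibitem{ly} F.Z.K. Li and J.Y.X. Yang, Combinatorial proofs for identities related to generalizations of the mock theta functions $\omega(q)$ and $\nu(q)$, \emph{Ramanujan J.} 50 (2019); arXiv:1802.00959.

\bibitem{vj} A. Verma and V.K. Jain, Transformations between basic hypergeometric series on different bases and identities of Rogers--Ramanujan type, \emph{J. Math. Anal. Appl.} 76 (1980), 230--269.

\bibitem{wm} J. Wang and X. Ma, Further results on Andrews--Yee's two identities for mock theta functions $\omega(z;q)$ and $v(z;q)$, arXiv:1804.00777.

\end{thebibliography}

\end{document}
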